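\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Swes}{S^{\mathit{wes}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The Weak Equisingularity Stratum]{The Weak Equisingularity Stratum
of a Plane Curve and its Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campillo, Greuel and Lossen proved that the weak equisingularity stratum of a
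plane curve singularity in characteristic $p$ has a smooth, finite and purely
inseparable cover. They also proved that the cover is trivial if $p$ divides
the multiplicity of no branch. We give an explicit necessary and sufficient
condition for the cover to be trivial, that is, for weak and strong
equisingularity to coincide. This solves a problem of Greuel. We also determine
the equisingularity types for which the condition always holds, and those for
which it never holds.

For $p\geq5$ we show that already the normalization of the stratum is smooth.
The cover is a torsor over the normalization under an explicit infinitesimal
group scheme, whose order is read off from the equisingularity type. The bound
on $p$ is optimal: in characteristic $2$ and in characteristic $3$ there are
branches whose stratum has a singular normalization.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

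Let $K$ be an algebraically closed field of characteristic $p>0$ and let
$f\in K[[x,y]]$ define a reduced plane curve singularity. In characteristic
zero, Wahl \cite{Wa} showed that the equisingular deformations form a smooth
subspace of the semiuniversal base. Campillo, Greuel and Lossen \cite{CGL}
found that in characteristic $p$ the notion splits in two. A deformation is
\emph{strongly equisingular} if it comes from an equisingular deformation of
the parametrization, and \emph{weakly equisingular} if this is true after a
finite dominant base change. Only the weak notion always defines a stratum
$\Swes$ in the base of the semiuniversal deformation with section. Their main
theorem on this stratum provides a canonical finite and purely inseparable
cover
\[
\Spec\Bt\longrightarrow \Swes=\Spec B
\]
with $\Bt$ regular. The cover is an isomorphism in \emph{good characteristic},
that is, when $p$ divides the multiplicity of no branch.

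This leaves two questions. The first is when the cover is an isomorphism, or
equivalently when weak and strong equisingularity coincide. In \cite{CGL} this
is reformulated as the vanishing of a module of infinitesimal deformations, and
examples show that good characteristic is not necessary. Greuel
\cite[\S2.3]{Gr} poses the search for necessary conditions as an open problem.
The second question is how large the cover is, and whether an inseparable
extension is needed at all in order to make $\Swes$ smooth.

We answer the first question in every characteristic. The two notions differ
if and only if there is a \emph{mobile} infinitely near point (Theorem
\ref{thm:A}). This is a free point at which the strict transform has Puiseux
expansions, and at which differentiation does not lower the order of any
difference of two roots, the exceptional curve being counted as a root.
From this we obtain the weakest hypothesis on $p$ and on the equisingularity
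type that can replace good characteristic. We also list the types for which the
cover has degree greater than one (Theorem \ref{thm:B}). For all other types
$\Bt$ is the normalization of $B$, and $\Swes$ is smooth exactly when there is
no mobile point. For a branch, the conditions on the type are congruences for
the characteristic exponents (Corollary \ref{cor:branch}).

The answer to the second question depends on $p$. For $p\geq5$ the
normalization of $\Swes$ is smooth for every curve, so that no inseparable
extension of the function field is needed. Moreover, $\Spec\Bt$ is a torsor
over the normalization under a product of group schemes $\alpha_q$, and we give
a formula for its degree (Theorem \ref{thm:C}). For $p=2$ and $p=3$ the
normalization can be singular (Examples \ref{ex:2} and \ref{ex:3}). In these
two characteristics we decide when the degree is one, but we do not compute it
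in general.

The criterion comes from the fact that first order equisingular deformations
can be multiplied by functions at any infinitely near point. This reduces the
question to a single point, where Puiseux expansions exist even though the
characteristic is bad. The main difficulty lies in the theorem on the
normalization. There we must show that, for a general branch, the points
preceding a certain distinguished point cannot be moved to any order while the
equation stays fixed. We use the familiar device of differentiating a generic
linear relation, and compare the orders of the resulting series with the orders
that are available. The comparison gives a contradiction as soon as $p-1>2$.

Besides \cite{CGL}, the closest earlier work is that of Kleiman and Piene
\cite{KP}, whose spaces of clusters we use. In an appendix to their paper,
Tyomkin gives examples in which the map from clusters to the Hilbert scheme is
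inseparable. That map records the whole complete ideal of a cluster, whereas
the cover above records a single curve. The description of equisingular
deformations by Puiseux expansions goes back, in characteristic zero, to
Zariski and to Nobile \cite{No1,No2}. We prove the version that we need.

\section{Equisingular Deformations with Fixed Equation}\label{sec:1}

In this section we recall the results of \cite{CGL} on which we rely, and we
express the degree of the cover by its fibres. References to \cite{CGL} follow
the numbering of the arXiv version.

Let $P=K[[x,y]]$, let $f=f_1\cdots f_r\in P$ be reduced and singular, and let
$R=P/\langle f\rangle$. The $i$-th branch is parametrized by a map
$P\to K[[t_i]]$. The letter $A$ denotes an Artinian local $K$-algebra with
residue field $K$. All deformations are deformations with section, and the
section through $P$ is taken to be trivial.

An infinitely near point $Q$ on the curve is identified with its complete local
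ring. Its maximal ideal is $\fm_Q$, and $m_Q$ is the multiplicity of the strict
transform at $Q$. We write $Q<Q'$ if $Q'\neq Q$ is infinitely near to $Q$. A
point $Q\neq P$ is \emph{free} if it lies on one exceptional curve and
\emph{satellite} if it lies on two. The point $P$ is \emph{essential}, and so
is every point at which the reduced total transform is not a node. The
essential points form the \emph{cluster} of $f$. The first non-essential point
on a branch is called \emph{terminal}. The \emph{type} of $f$ is its
equisingularity type, given by the tree of essential points with its
proximities and multiplicities.

A deformation of the parametrization over $A$ is \emph{equimultiple} if, for
each $i$, the ideal of the section maps into $t_i^{m}A[[t_i]]$, where $m$ is
the multiplicity of the $i$-th branch. It is \emph{equisingular} if it is
equimultiple and, after successive blow-ups of sections, lifts to an
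equimultiple deformation along a section through each infinitely near point.
Its kernel is generated by a lifting $F\in A[[x,y]]$ of $f$, its
\emph{equation} \cite[Prop.~1.3]{CGL}. We identify deformations that differ by
a change of the parameters $t_i$.

\begin{theorem}[{\cite[Thms.~6.2, 9.1, Lemma~9.4, Cor.~9.6]{CGL}}]
\label{thm:CGL}
Consider a versal deformation of $R$ with smooth base $\Spec C$.
\begin{enumerate}
\item There is a finite $C$-algebra $\Bt$ whose $A$-points are the maps $C\to A$
together with an equisingular deformation of the parametrization inducing the
same deformation of $R$. It is a regular local ring, and it is purely
inseparable over the image $B$ of $C$.
\item Let the deformation be semiuniversal, and put $\Swes=\Spec B$ and
$Z_f=\Spec(\Bt/\fm_B\Bt)$. The dimension of the tangent space of $Z_f$ is the
difference between $\dim\Swes$ and the dimension of the semiuniversal strongly
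equisingular deformation. It is zero if and only if $B=\Bt$, and if and only if
the deformation over $\Swes$ is strongly equisingular.
\end{enumerate}
\end{theorem}

When the last conditions hold, we say that \emph{weak and strong
equisingularity coincide for $f$}. The tangent space of $Z_f$ is the module
$T^{1,\mathit{es}}_{\overline R/R}$ of \cite{CGL}. The $A$-points of $Z_f$ are
the equisingular deformations of the parametrization with constant equation
$f$. We put
\[
d(f)=[\Quot\Bt:\Quot B].
\]
Passing from a semiuniversal to a versal deformation adds the same formal
variables to $B$ and to $\Bt$. This affects neither $Z_f$, nor $d(f)$, nor the
regularity of $B$ or of its normalization.

A \emph{deformation of the cluster} over $A$ is a successive choice of sections
$\sigma_Q$ through the essential points. Each $\sigma_Q$ lies in the blow-up of
the preceding sections, on those exceptional divisors which contain $Q$. A
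lifting $F$ of $f$ \emph{passes through} it if the successive transforms of $F$
have multiplicity $m_Q$ along $\sigma_Q$. The next lemma is essentially the
comparison made in \cite[\S7]{CGL}.

\begin{lemma}\label{lem:cluster}
The equisingular deformations of the parametrization with equation $F$
correspond bijectively to the deformations of the cluster through which $F$
passes. Along such a deformation, the local equations of the exceptional
divisors keep their orders on all branches.
\end{lemma}

\begin{proof}
Take an equisingular deformation and one of its branches. Write a blow-up as
$(u,v)\mapsto(u,v/u)$, with $u=0$ transversal to the branch. Then $u$ keeps its
order, by equimultiplicity, and it defines the new exceptional divisor. If $v$
defines an older one and keeps its order, then so does $v/u$. By induction all
these orders are kept, and the sections lie on the required divisors. The
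equation of the branch is the characteristic polynomial of $v$ on the free
$A[[u]]$-module $A[[t]]$. If $m$ is the rank, this is $u^m$ times the
characteristic polynomial of $v/u$. Hence $F$ passes through the sections.

Conversely, let $F$ pass through a deformation of the cluster. At a terminal
point the transform of $F$ is smooth over $A$ and transversal to the
exceptional divisor. So it is parametrized by an equation $t_i$ of that
divisor. The ideal of $\sigma_Q$ pulls back to the same power of $t_i$ as it
does for $A=K$. Hence the parametrization is equisingular. The two
constructions are inverse to each other.
\end{proof}

Call a deformation of the branches through $Q$ \emph{admissible} along a
section through $Q$ if it is an equisingular deformation of the strict
transform along this section, and the equations of the exceptional curves
through $Q$ keep their orders. At $P$ this means equisingular. The computation
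in the proof above gives the following recursion.
\begin{quote}
$(*)$ A deformation is admissible at $Q$ if and only if, for each immediate
successor $Q'$ of $Q$, the branches through $Q'$ lift to the blow-up and are
admissible along a common section of the exceptional divisor through $Q'$. If
$Q'$ is satellite, this section is the intersection of the two exceptional
divisors.
\end{quote}

For an essential free point $Q$, let $Z_Q\subset Z_f$ be the closed subscheme
on which the sections are trivial at all points that are not $\geq Q$. We call
$f$ \emph{general} if the lengths of $Z_f$, of all $Z_Q$ and of all $Z_{f_i}$
take their least values among the curves of the type of $f$. For a smooth
branch, $Z_{f_i}$ is a reduced point.

\begin{lemma}\label{lem:general}
Every type contains general curves, and they form a dense open subset of an
irreducible parameter space. If $f$ is general, then $Z_{f_i}$ has the least
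length possible for a branch of its type. For every curve $g$ of the type,
$d(g)$ is the length of $Z_f$ for general $f$.
\end{lemma}

\begin{proof}
The clusters of the given type form a smooth irreducible variety
\cite[\S3]{KP}: each free point moves in an open subset of a projective line.
Let $J$ be the space of polynomials of degree $\leq N$ without constant term.
We take $N$ large. By finite determinacy, $J$ then contains, up to isomorphism,
any finitely many curves under consideration. Passing through a cluster imposes
$\sum m_Q(m_Q+1)/2$ independent linear conditions on $J$ \cite[\S5]{KP}. So the
pairs consisting of a curve of the type and its cluster form an open subset $X$
of a vector bundle. In particular $X$ is smooth and irreducible.

The map $X\to J$ is quasi-finite. By Lemma \ref{lem:cluster}, its fibre at the
point given by $f$ is $Z_f$. The fibres of its sheaf of principal parts of
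order $\ell$ are the rings $\mathcal O_{Z_f}/\fm^{\ell+1}$, so the length of
$Z_f$ is upper semicontinuous. The same argument applies to $Z_Q$, if the map
also records the points that are not $\geq Q$.

At a given curve $g$ the tautological deformation over $J$ is versal, and the
completed local ring of $X$ is $\Bt$. For large $\ell$ the completed stalk of
the sheaf of principal parts is $\Bt\otimes_B\Bt$, since the extension is
finite and purely inseparable. This module has rank $d(g)$. Thus $d(g)$ is the
generic length of $Z_f$.

Finally, consider the tuples consisting of a cluster and of polynomials
$f_1,\dots,f_r$ that define the branches of a curve with this cluster. They
form an open subset $Y$ of a direct sum of vector bundles, so $Y$ is
irreducible. For suitable degree bounds, $Y$ maps to $X$ and to the
corresponding space for each branch. Hence all the lengths in question are
upper semicontinuous on $Y$. Every branch of the type of $f_i$ occurs in $Y$:
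take the points of the cluster that belong to $f_i$ on this branch, and choose
the other points and branches generally. The lemma follows.
\end{proof}

\section{Mobile, Divisible and Persistent Points}\label{sec:2}

Here we state the main results. The theorems are proved in Sections
\ref{sec:4} and \ref{sec:6}. For a rational number $c$ and a power $q$ of $p$,
we write $q\mid c$ if $c\in q\Z_{(p)}$.

Let $Q$ be an essential free point. We call it \emph{tame} if all branches of
the strict transform at $Q$ have multiplicity prime to $p$. Choose coordinates
$(u,v)$ at $Q$ such that $u=0$ is the exceptional curve and $v=0$ is
transversal to all branches. If $Q$ is tame, a branch of multiplicity $m$ has a
parametrization with $v=t^m$, and hence $m$ conjugate Puiseux roots
$u=\varphi_a(v)$. We number the roots of all branches by $a=1,\dots,m_Q$, and
we add the root $\varphi_0=0$ of the exceptional curve. Put
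\[
c_{ab}=\ord_v(\varphi_a-\varphi_b),\qquad 0\leq a,b\leq m_Q,\quad a\neq b .
\]
As in characteristic zero, these contact orders determine, and are determined
by, the type of the strict transform together with the exceptional curve. One
sees this from the recursion in the proof of Lemma \ref{lem:puiseux}. A prime
on a series denotes $d/dv$.

\begin{definition}\label{def:points}
Let $Q$ be tame.
\begin{enumerate}
\item $Q$ is \emph{mobile} if $\ord_v(\varphi_a'-\varphi_b')\geq c_{ab}$ for
all $a\neq b$.
\item $Q$ is \emph{divisible} if $p\mid c_{ab}$ for all $a\neq b$. We then
denote by $q_Q$ the largest power of $p$ dividing all $c_{ab}$.
\item $Q$ is \emph{persistent} if it is divisible and each singular branch of
the strict transform at $Q$ has the following properties.
\begin{enumerate}
\item Its multiplicity is $2$ if $p$ is odd, and $3$ if $p=2$.
\item The contact order $\gamma$ between its roots is greater than their
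contact orders with all other roots, including $\varphi_0$.
\item If $p=2$, then $\gamma\equiv\frac23 \pmod\Z$.
\end{enumerate}
\end{enumerate}
\end{definition}

Mobile points are divisible. Divisibility and persistence depend only on $p$
and on the type. Mobility is a linear condition on the Puiseux coefficients,
and by Lemma \ref{lem:translation} it does not depend on the coordinates.

A branch contains at most one divisible point. Indeed, at a divisible point $p$
divides the intersection number of each branch with the exceptional curve. At a
free point after a tame point $Q$, this number divides the multiplicity of the
branch at $Q$, and so it is prime to $p$.

\begin{theorem}\label{thm:A}
Weak and strong equisingularity coincide for $f$ if and only if $f$ has no
mobile point.
\end{theorem}

\begin{theorem}\label{thm:B}
Fix $p$ and a type.
\begin{enumerate}
\item Weak and strong equisingularity coincide for all curves of the type if
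and only if there is no divisible point.
\item They coincide for some curve of the type, equivalently for a general one,
if and only if there is no persistent point.
\item For every curve $f$ of the type, $d(f)=1$ if and only if there is no
persistent point. In that case $\Bt$ is the normalization of $B$, and $\Swes$
is smooth if and only if $f$ has no mobile point.
\end{enumerate}
\end{theorem}

Let $\alpha_q=\Spec K[s]/\langle s^q\rangle$, a subgroup scheme of the additive
group.

\begin{theorem}\label{thm:C}
Let $p\geq5$. For every reduced plane curve singularity $f$, the normalization
of $\Swes$ is smooth. More precisely:
\begin{enumerate}
\item The group scheme $G=\prod_Q\alpha_{q_Q}$, where $Q$ runs over the
persistent points, acts freely on $\Spec\Bt$. The quotient is the normalization
of $\Swes$. In particular $d(f)=\prod_Qq_Q$.
\item $\Swes$ is smooth if and only if it is normal, and if and only if $Z_f$
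has length $\prod_Qq_Q$.
\item If $f$ is general, then $Z_f\cong G$. So the dimension of $\Swes$ exceeds
that of the semiuniversal strongly equisingular deformation by the number of
persistent points.
\end{enumerate}
For $p=2$ and for $p=3$ there are branches for which the normalization of
$\Swes$ is singular.
\end{theorem}

\begin{corollary}\label{cor:branch}
Let $f$ be a branch with characteristic exponents
$(\beta_0;\beta_1,\dots,\beta_g)$ in the sense of \cite{Ca}, and let
$e_i=\gcd(\beta_0,\dots,\beta_i)$. Suppose that $p\mid\beta_0$, and define $j$
by $p\mid e_{j-1}$ and $p\nmid e_j$.
\begin{enumerate}
\item Weak and strong equisingularity coincide for all branches of this type if
and only if $p\nmid\beta_i-\beta_j$ for some $i>j$.
\item They coincide for no branch of this type exactly in the following cases:
\begin{enumerate}
\item $j=g$ and $\beta_g\equiv1\pmod{e_{g-1}}$;
\item $p$ is odd, $j=g-1$, $e_{g-1}=2$, $\beta_{g-1}\equiv2\pmod{e_{g-2}}$ and
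$p\mid\beta_g-\beta_{g-1}$;
\item $p=2$, $j=g-1$, $e_{g-1}=3$, $\beta_{g-1}\equiv3\pmod{e_{g-2}}$ and
$\beta_g-\beta_{g-1}\equiv2\pmod 6$.
\end{enumerate}
\item Let $p\geq5$. Then $d(f)$ is the $p$-part of $e_{g-1}$ in case {\rm(a)},
the $p$-part of $\gcd(e_{g-2},\beta_g-\beta_{g-1})$ in case {\rm(b)}, and $1$
otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
The only point that can be divisible is the last free point at which the branch
meets the exceptional curve with multiplicity $e_{j-1}$. The multiplicity $m$
there is the remainder of $\beta_j$ modulo $e_{j-1}$. It is prime to $p$, since
$\gcd(m,e_{j-1})=e_j$. By the usual relation between multiplicities and
characteristic exponents, the contact orders at this point are
$(e_{j-1}+\beta_i-\beta_j)/m$ for $i\geq j$. The point is persistent with
$m=1,2,3$ in the cases (a), (b), (c) respectively, and in no other case. Now
apply Theorems \ref{thm:B} and \ref{thm:C}.
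\end{proof}

\begin{example}
(1) For $p=3$ and exponents $(6;8,9)$ the characteristic is bad. Nevertheless
weak and strong equisingularity coincide for every branch of this type.

(2) Let $p$ be odd and take the exponents $(p;p+2)$. At the first point after
$P$ we have $u=v^{p/2}(c_0+c_1v^{1/2}+\cdots)$. This point is divisible but not
persistent, and it is mobile if and only if $c_1=0$. So $\Swes$ is smooth if
$c_1\neq0$ and is not normal if $c_1=0$, as happens for $y^p=x^{p+2}$.
\end{example}

\section{Deformations of Puiseux Expansions}\label{sec:3}

We now compute the scheme $Z_Q$ at a tame point. Throughout the section, $M$ is
a common denominator, prime to $p$, of all exponents that occur.

\begin{lemma}\label{lem:puiseux}
Consider a reduced curve with branches $v=t_i^{m_i}$, $u=\phi_i(t_i)$, where
$p\nmid m_i$. The line $v=0$ need not be transversal to them. Let $\varphi_a$
be the Puiseux roots and $c_{ab}$ their contact orders. Lift each $\phi_i$ to
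$t_iA[[t_i]]$, keep $v=t_i^{m_i}$, and let $\Phi_a$ be the resulting roots.
This deformation is equisingular if and only if
\begin{equation}\label{eq:contact}
\Phi_a-\Phi_b\in v^{c_{ab}}A[[v^{1/M}]]\qquad\text{for all }a\neq b .
\end{equation}
\end{lemma}

\begin{proof}
We treat $v=0$ as an exceptional curve, and use induction on the number of
blow-ups needed to give the union of the curve and this line normal crossings.
If none is needed, there is a single root and both conditions are empty.

Put $\rho_a=\min(1,\ord\varphi_a)$. Either condition implies
\begin{equation}\label{eq:rho}
\Phi_a\in v^{\rho_a}A[[v^{1/M}]] .
\end{equation}
For an equisingular deformation this is equimultiplicity. If
\eqref{eq:contact} holds, the terms of $\Phi_a$ of exponent less than $\rho_a$
are invariant under conjugation. They are therefore constant, and so zero. We
may thus assume \eqref{eq:rho}.

Write $\rho_a=k/l$ in lowest terms, so that $p\nmid l$. The next free point on
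the branch of $\varphi_a$ lies on the divisor of the monomial valuation with
$\ord u:\ord v=k:l$. By \eqref{eq:rho}, the deformed branch is equimultiple at
all points before it and passes through the satellite sections. At that free
point there are coordinates $(w,v_1)$ with
\[
v=v_1^l,\qquad u=v_1^kw,
\]
and $v_1=0$ is the exceptional curve. For $l=1$ these are the usual
coordinates. For $l>1$ they arise from the toric coordinates by extracting an
$l$-th root of the unit $u^l/v^k$.

Put two roots in the same class if they have the same $\rho$ and the same
coefficient of $v^\rho$. For roots in different classes we have
$c_{ab}=\min(\rho_a,\rho_b)$, and \eqref{eq:contact} follows from
\eqref{eq:rho}. The series $w_a=\Phi_a/v^\rho$ of one class are the deformed
roots of the strict transform at one of the next free points. Each such point
arises from a class, which is unique up to conjugation. Their contact orders
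with respect to $v_1$ are $l(c_{ab}-\rho)>0$. So \eqref{eq:contact} within a
class says two things: the $w_a$ have the same constant term, and they satisfy
\eqref{eq:contact} at the new point. The first means that the branches pass
through a common section. We conclude by $(*)$ and by induction.
\end{proof}

Let $Q$ be tame, with coordinates as in Section \ref{sec:2}. An equimultiple
deformation of its branches can be brought to the form $v=t_i^{m_i}$, because
units have $m_i$-th roots. By Lemma \ref{lem:cluster}, it is admissible if and
only if it stays equisingular when the constant curve $u=0$ is added as a
further branch. So admissibility at $Q$ is condition \eqref{eq:contact}, with
$\Phi_0=0$ included among the roots.

For $s\in\fm_A$ and $k\in\Z_{(p)}$ put $(v+s)^k=v^k(1+s/v)^k$. This is a finite
binomial expansion, and it defines $\varphi(v+s)\in A((v^{1/M}))$ for every
root $\varphi$.

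\begin{lemma}\label{lem:translation}
Let $Q$ be tame. The $v$-coordinate $s$ of the section through $Q$ identifies
$Z_Q(A)$ with the set of $s\in\fm_A$ such that
\[
(\varphi_a-\varphi_b)(v+s)\in v^{c_{ab}}A[[v^{1/M}]]\qquad
\text{for all }0\leq a<b\leq m_Q .
\]
In particular, $Z_Q$ is non-reduced if and only if $Q$ is mobile.
\end{lemma}

\begin{proof}
Take a point of $Z_Q(A)$ and write a deformed branch through $Q$ as
$v=s+t^m$, $u=\Phi(t)$. It satisfies the constant equation
$\prod_{a\geq1}(u-\varphi_a(v))=0$. All factors but one become units in
$A((t))$. So $\Phi$ is obtained from the corresponding root by the
substitution $v\mapsto v+s$. The stated condition is now \eqref{eq:contact}.

Conversely, let $s$ satisfy the condition. The case $a=0$ shows that the series
$\varphi_b(v+s)$ have only positive exponents. They define an admissible
deformation along the section $v=s$, on which $f$ vanishes. Leaving the other
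branches constant, we get a point of $Z_Q(A)$. For the last assertion take
$s=\eps$ with $\eps^2=0$, so that $\varphi(v+\eps)=\varphi+\eps\varphi'$.
\end{proof}

\begin{lemma}\label{lem:persistent}
A persistent point $Q$ is mobile. Let $p$ be odd and $q=q_Q$. Then
$Z_Q=\alpha_q$. Moreover, if $(\Phi_a)$ is any admissible deformation at $Q$
and $s^q=0$, then $(\Phi_a(v+s))$ is admissible too.
\end{lemma}

\begin{proof}
Let $(\Phi_a)$ be admissible. A root of a smooth branch lies in $A[[v]]$. By
\eqref{eq:contact}, a root of a double branch lies in
$A[[v]]+v^\gamma A[[v]]$. A root of a triple branch lies in
$A[[v]]+v^\gamma A[[v]]+v^{\gamma+2/3}A[[v]]$. The contact order between roots
of different branches is less than the numbers $\gamma$ of these branches, so
it is an integer. Consequently
\[
\Phi_a-\Phi_b=\sum_kv^kU_k(v),\qquad U_k\in A[[v]],
\]
where each $k$ in this finite sum satisfies $k\geq c_{ab}$ and $p\mid k$. For
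$A=K$, differentiation shows that $Q$ is mobile.

If $p$ is odd, then even $q\mid k$. So $(v+s)^k=v^k$ when $s^q=0$. This proves
the last assertion and the inclusion $\alpha_q\subset Z_Q$. For the other
inclusion choose $c=c_{ab}$ with $pq\nmid c$. The part of
$\varphi_a-\varphi_b$ with exponents in $c+\Z$ is $v^cU(v)$, with $U$ a unit.
If $s\in Z_Q(A)$, it follows that $(1+s^q/v^q)^{c/q}\in A[[v]]$. The
coefficient of $v^{-q}$ gives $s^q=0$.
\end{proof}

\section{Proofs of the Criteria}\label{sec:4}

A first order deformation of the branches through $Q$ is given by a derivation
$D:Q\to\bigoplus_iK((t_i))$, the sum being over these branches. We view $D$ as
a vector field along the branches. It extends uniquely to each $Q'>Q$, on the
branches through $Q'$. Let $M_Q$ be the set of those $D$ which define an
admissible deformation along the trivial section. If $Q$ is free, with
coordinates $(u,v)$ and exceptional curve $u=0$, put
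\[
\xi_Q=\partial/\partial v,\qquad M_Q^+=M_Q+K\xi_Q .
\]
Thus $M_Q^+$ consists of the deformations that are admissible along some
section of the exceptional curve. If $Q$ is satellite, put $M_Q^+=M_Q$. Then
$(*)$ reads
\begin{equation}\label{eq:rec}
M_Q=\bigoplus_{Q'}M_{Q'}^+ ,
\end{equation}
where $Q'$ runs over the immediate successors of $Q$. At a terminal point,
$M_Q$ is given by the conditions $D(u),D(v)\in tK[[t]]$.

\begin{lemma}\label{lem:module}
$M_Q$ and $M_Q^+$ are $Q$-modules, and $\fm_QM_Q^+\subset M_Q$.
\end{lemma}

\begin{proof}
We use descending induction, starting at the terminal points. By
\eqref{eq:rec}, $M_Q$ is a $Q$-module, since $Q\subset Q'$. For $h\in\fm_Q$,
the field $h\xi_Q$ is an infinitesimal change of coordinates preserving $Q$ and
the exceptional curve. So it lies in $M_Q$.
\end{proof}

For $Q=P$ the module property is \cite[Cor.~3.5]{CGL}. Call $D$ \emph{tangent}
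if it has the form $h_i\,d/dt_i$ on each branch, with $h_i\in K((t_i))$. This
holds if and only if the deformation has constant equation. Call it
\emph{trivial} if moreover $h_i\in t_iK[[t_i]]$ for all $i$. The tangent space
of $Z_f$ is the space of tangent fields in $M_P$ modulo the trivial ones. The
tangent space of $Z_Q$ is obtained in the same way from $M_Q^+$. At a terminal
point $u$ is a parameter of the branch, so there every tangent field in $M_Q^+$
is trivial.

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $Q$ is mobile, then $Z_Q$ is non-reduced by Lemma \ref{lem:translation},
and so is $Z_f$.

Conversely, let $Z_f$ be non-reduced. By \eqref{eq:rec}, there is a free point
$Q$ such that $M_Q^+$ contains a non-trivial tangent field $D$. Choose $Q$
maximal with this property. It is essential. Repeated use of \eqref{eq:rec}
writes $M_Q$ as the direct sum of the $M_{Q'}^+$ over the next free points
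$Q'$. So every tangent field in $M_Q$ is trivial, and $D\notin M_Q$.

Choose the coordinate $v$ so that $v=0$ is transversal to all branches. As
$D\in M_Q^+\smallsetminus M_Q$, the series $D(v)$ is a unit on each branch. By
Lemma \ref{lem:module}, the tangent field $vD$ lies in $M_Q$, so it is trivial.
Applying it to $v$ gives
\[
v\,D(v)\in t_i\frac{dv}{dt_i}\,K[[t_i]]
\]
for each branch. The order of the left side is the multiplicity $m_i$ of the
branch. So $t_i\,dv/dt_i$ has order at most $m_i$, and this forces
$p\nmid m_i$. Thus $Q$ is tame. Since $Z_Q$ is non-reduced, $Q$ is mobile.
\end{proof}

\begin{remark}
We keep the section through $P$ fixed, as in the definition of $\Swes$. One may
also ask whether the constant family has a non-trivial first order equisingular
parametrization along an arbitrary section. The proof above then applies with
$M_P^+=M_P+K\partial_x+K\partial_y$. The only change is that $P$ must be
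allowed as a mobile point, with no root $\varphi_0$ in Definition
\ref{def:points}. For example, $P$ is mobile for $y^2=x^p$ with $p$ odd.
\end{remark}

\begin{lemma}\label{lem:types}
Let $Q$ be a tame point of a given type. It is mobile for some curve of the
type if and only if it is divisible. It is mobile for all curves of the type if
and only if it is persistent.
\end{lemma}

\begin{proof}
Let $Q$ be divisible. Delete from all roots the terms whose exponent is not
divisible by $p$. This is compatible with conjugation and preserves the leading
term of each $\varphi_a-\varphi_b$. So it preserves the type. Afterwards all
$\varphi_a'$ vanish, and $Q$ is mobile. The converse is clear.

Persistent points are always mobile, by Lemma \ref{lem:persistent}. Suppose now
that $Q$ is mobile for all curves of the type. Then it is divisible. Let
$\varphi_a$ be a root of a branch of multiplicity $m>1$, and let
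$c=\max_bc_{ab}$. For $k\in\frac1m\Z$ with $k>c$ we may add any multiple of
$v^k$ to $\varphi_a$, changing its conjugates accordingly, without changing the
type. If $c_{ab}=c$ and $k<c+1$, and if this operation changes
$\varphi_a-\varphi_b$, then mobility forces $p\mid k$.

Suppose that $c$ is attained at a root $\varphi_b$ not conjugate to
$\varphi_a$. Then $p$ divides every $k\in\frac1m\Z$ with $c\leq k<c+1$. There
are $m\geq2$ such numbers, and consecutive ones differ by the unit $1/m$ of
$\Z_{(p)}$. This is impossible. So $c$ is attained only at conjugates of
$\varphi_a$.

Write $c=\beta/m$, so that $p\mid\beta$. Let a conjugate attaining $c$ be given
by $t\mapsto\zeta t$, where $\zeta$ has order $l>1$ and $l\mid m$. The term
with $k=(\beta+i)/m$ affects the difference unless $l\mid\beta+i$. Hence
\[
l\mid\beta+i\quad\text{or}\quad p\mid i\qquad\text{for all }0<i<m .
\]
Taking $i=1$ gives $l\mid\beta+1$. If $m=2$, then $p$ is odd. If $m\geq3$, then
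$i=2$ gives $p=2$, so $m$ and $l$ are odd. If $m>3$, then $i=3$ gives
$l\mid2$, which is absurd. So $m=l=3$ and $c\equiv\frac23\pmod\Z$. This shows
that $Q$ is persistent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (1) follows from Theorem \ref{thm:A} and Lemma \ref{lem:types}. By Lemmas
\ref{lem:translation} and \ref{lem:types}, the mobile points of a general curve
are exactly the persistent ones. As persistent points are mobile for every
curve, this gives (2). Together with Lemma \ref{lem:general} it gives the first
assertion of (3). If $d(f)=1$, the regular ring $\Bt$ is the normalization of
$B$. Then $B$ is regular if and only if $B=\Bt$, and Theorem \ref{thm:A}
applies.
\end{proof}

\section{The General Branch}\label{sec:5}

In this section $p\geq5$, and $f$ is a branch with a persistent point $Q_0$. We
put $q=q_{Q_0}$. Our aim is to show that $Z_f=Z_{Q_0}$ when $f$ is general.

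We fix coordinates at all points up to $Q_0$, starting from $x,y$. At each
blow-up we keep a coordinate $z$ of least order on the branch, choosing the
equation of the latest exceptional curve whenever possible. The other
coordinate $z_1$ is replaced by $z_1/z$ minus a constant. At a free point $Q$
this gives coordinates $(u_Q,v_Q)$, with exceptional curve $u_Q=0$, and we take
$\xi_Q=\partial/\partial v_Q$. Let $e_Q$ be the order of $u_Q$ on the branch.
We use two elementary facts.
\begin{enumerate}
\item[(i)] If $Q<Q'$ and $Q'$ is free, then $\fm_Q$ generates a power of
$\langle u_{Q'}\rangle$ in $Q'$. So $e_{Q'}\mid m_Q$. If $Q$ is free too, then
$e_{Q'}\mid e_Q$.
\item[(ii)] Let $Q'$ be the next free point after the free point $Q$. If
$e_{Q'}=e_Q$, then $m_Q=e_Q$ by (i). So $Q'$ is the immediate successor of $Q$,
$u_{Q'}=u_Q$ and $\xi_{Q'}=u_Q\xi_Q$.
\end{enumerate}

Write $u,v,e,m$ for $u_{Q_0},v_{Q_0},e_{Q_0},m_{Q_0}$. Then $m\in\{1,2\}$ and
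$mq\mid e$, and the branch is $v=t^m$, $u=\varphi(v)$. Put $\beta=e$ if $m=1$.
If $m=2$, put $\beta=2\gamma$, which is odd and greater than $e$. Let
\[
L=t^eK[[v]]+t^\beta K[[v]].
\]
This space contains $t^\beta K[[t]]$. We keep the points up to $Q_0$ fixed. The
branches of the given type through $Q_0$ are then given by the series
$\varphi=\sum c_it^i\in L$ with $c_ec_\beta\neq0$. In this section, orders of
series are taken with respect to $t$.

The normal component of a vector field $\xi$ along the branch is
\[
N(\xi)=\xi(u)-\varphi'\,\xi(v)\in K((t)).
\]
It vanishes if and only if $\xi$ is tangent. A field in $M_{Q_0}$ can be made
to satisfy $\xi(v)=0$ by subtracting a trivial field. So Lemma
\ref{lem:puiseux} gives $N(M_{Q_0})=L$. Also $N(\xi_{Q_0})=-\varphi'\in L$. By
\eqref{eq:rec}, for $Q<Q_0$ we get
\[
L_Q:=N(M_Q)=L+\sum_{Q<Q'<Q_0}K\,N(\xi_{Q'}),
\]
where $Q'$ runs over free points.

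\begin{lemma}\label{lem:count}
Let $Q<Q_0$ and $\mu=m_Q/e$. Among any $m_Q$ consecutive integers, at most
$2\mu-1$ are orders of elements of $L_Q$ without being orders of elements of
$L$.
\end{lemma}

\begin{proof}
For a free point $Q'<Q_0$, let $o_{Q'}$ be the supremum of the orders on
$N(\xi_{Q'})+L_{Q'}$. If $N(\xi_{Q'})\in L_{Q'}$, it is $\infty$. Otherwise it
is the one new order gained by adjoining $N(\xi_{Q'})$ to $L_{Q'}$. So the
integers to be counted are among the $o_{Q'}$ with $Q<Q'<Q_0$.

Group these points by the value $E=e_{Q'}$. Let $Q'<Q''$ be consecutive in a
group. By (ii) and Lemma \ref{lem:module}, multiplication by $u_{Q'}$ maps
$\xi_{Q'}+M_{Q'}$ into $\xi_{Q''}+M_{Q''}$. Hence $o_{Q''}\geq o_{Q'}+E$. Since
$E\mid m_Q$, the group contributes at most $m_Q/E$ integers. By (i), the values
$E$ of the different groups are multiples of $e$ and form a chain under
divisibility. The total is therefore less than
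$(m_Q/e)(1+\frac12+\frac14+\cdots)=2\mu$.
\end{proof}

Next we compute the first obstruction to translating the branch. For an
exponent $i$ occurring in $L$, let $\kappa_i\in\mathbb F_p$ be the class of
$e/(mq)$ if $m\mid i$, and the class of $\beta/(mq)$ otherwise. Put
\[
\eta=v^{-q}\sum_i\kappa_ic_it^i .
\]
By the definition of $q$, one of $\kappa_e,\kappa_\beta$ is non-zero. Hence
$\eta\notin L$, and $\ord\eta\geq e-mq$. Let $A=K[s]/\langle s^{q+1}\rangle$.
For $q\mid k$ we have $(v+s)^k=v^k(1+(k/q)s^qv^{-q})$. Applying this with
$k=e/m$ and $k=\beta/m$ gives
\begin{equation}\label{eq:eta}
\varphi(v+s)\equiv s^q\eta\pmod{L\otimes A}.
\end{equation}

The following proposition is the central step.

\begin{proposition}\label{prop:independent}
There is a $\varphi\in L$ with $c_ec_\beta\neq0$ such that $\eta$ and the
series $N(\xi_Q)$, for the free points $Q<Q_0$, are linearly independent
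modulo $L$.
\end{proposition}

\begin{proof}
Independence is the non-vanishing of a minor, which is a polynomial in
$c_e^{-1}$ and finitely many $c_i$. So we may take the $c_i$ to be
indeterminates and work over the field $k=K(c_i)$. The preceding results apply
over its algebraic closure. The fields $\xi_Q$ do not involve the $c_i$, and
their coefficients lie in $K[[u,v]][u^{-1}]$.

Suppose that there is a relation. As $\eta\notin L$, we can write it as
\begin{equation}\label{eq:relation}
N(\xi)+\lambda\eta\in L,\qquad
\xi=\xi_Q+\sum_{Q<Q'<Q_0}\lambda_{Q'}\xi_{Q'},
\end{equation}
with $\lambda,\lambda_{Q'}\in k$. Write $\xi=a\,\partial_u+b\,\partial_v$, and
let $\mu=m_Q/e$.

\smallskip
\emph{Step 1. On the branch, $b/v$ has a pole of order at least $m_Q$.}
Suppose instead that $\ord b>m-m_Q$. For $Q'>Q$ the function $v_Q$ is divisible
by $u_{Q'}$, and hence so is $\xi_{Q'}(v_Q)$. So $\xi(v_Q)$ is a unit on the
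branch. By the chain rule,
\[
\xi(v_Q)=N(\xi)\,\frac{\partial v_Q}{\partial u}+b\,\frac{dv_Q}{dv},
\]
where the last derivative is taken along the branch. By (i), $v_Q$ is divisible
by $u^\mu$, and we know that $\ord\varphi'\geq e$. Thus
$\ord(\partial v_Q/\partial u)\geq m_Q-e$ and $\ord(dv_Q/dv)\geq m_Q$. The
second summand therefore has positive order, so the first has order zero. By
\eqref{eq:relation}, $\ord N(\xi)\geq e-mq$, and even $\ord N(\xi)\geq e$ if
$\lambda=0$. It follows that $\lambda\neq0$ and $m_Q=e=mq$.

All points from $Q$ to the predecessor of $Q_0$ then have multiplicity $e$. So
the coordinate kept at $Q$ is kept at all these points, and it equals $u$.
Hence $\xi_{Q'}(u)=0$ for $Q'>Q$, and $a=\xi_Q(u)\in\{0,1\}$. Moreover
$\ord(\varphi'b)>e+m-m_Q=m$. So the coefficient of $t^m$ in
$N(\xi)+\lambda\eta$ is $\lambda c_{e+m}\neq0$. Since $m<e$, this contradicts
\eqref{eq:relation}.

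\smallskip
\emph{Step 2. Differentiation of the relation.}
For $i\geq\beta$, apply $\partial/\partial c_i$ coefficientwise to
\eqref{eq:relation}. This derivation preserves $L$. It sends $\varphi$ to $t^i$
and $\varphi'$ to $(i/m)t^i/v$. The terms coming from the derivatives of
$\lambda$ and of the $\lambda_{Q'}$ lie in $L_Q+k\eta$. With
$h=\partial_ua-\varphi'\partial_ub$, evaluated on the branch, we obtain
\begin{equation}\label{eq:derived}
t^i\Bigl(h+\lambda\kappa_iv^{-q}-\frac im\cdot\frac bv\Bigr)\in L_Q+k\eta .
\end{equation}
Let $S$ be the larger of the pole orders of $h$ and $b/v$. By Step 1,
$S\geq m_Q\geq mq$. Let $i$ run through one class modulo $m$, so that
$\kappa_i$ is constant. If $b/v$ has pole order $S$, the coefficient of
$t^{-S}$ in the bracket is a non-constant affine function of $i$. Otherwise
$S>mq$, and this coefficient is the leading coefficient of $h$. In both cases
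the series \eqref{eq:derived} has order exactly $i-S$, except for $i$ in at
most one class modulo $p$.

\smallskip
\emph{Step 3. Counting.}
Consider the $m_Q/m$ integers $j$ with $\beta-m_Q\leq j<\beta$ and
$j\equiv\beta\pmod m$. None of them is the order of an element of $L$. For each
of them $i=j+S\geq\beta$, so Step 2 applies. Since $mp\mid e$, they are equally
distributed modulo $p$. Hence at least
\[
\frac{m_Q}m\Bigl(1-\frac1p\Bigr)\geq(p-1)\mu
\]
of them are orders of elements of $L_Q+k\eta$. Adjoining $\eta$ to $L_Q$ adds
at most one order, so by Lemma \ref{lem:count} there are at most $2\mu$ such
integers. This contradicts $p\geq5$.
\end{proof}

\begin{corollary}\label{cor:generalbranch}
If $Z_f$ has the least length possible for the type, then
$Z_f=Z_{Q_0}=\alpha_q$.
\end{corollary}

\begin{proof}
We always have $Z_f\supset Z_{Q_0}=\alpha_q$, by Lemma \ref{lem:persistent}. So
it suffices to prove equality for the branch of Proposition
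\ref{prop:independent}. A field $D\in M_P$ is the sum of an element of
$M_{Q_0}^+$ and a combination of the $\xi_Q$ with $Q<Q_0$. If $N(D)=0$, the
proposition shows that this combination is zero. Thus $Z_f$ and $Z_{Q_0}$ have
the same tangent space. Therefore $Z_f=\Spec K[s]/\langle s^n\rangle$ with
$n\geq q$. Here $s$ is the displacement of the constant subtracted in forming
$v$.

Suppose that $n>q$, and restrict to $A=K[s]/\langle s^{q+1}\rangle$. Put
$\eps=s^q$. Modulo $\eps$ we are on $Z_{Q_0}$. So at each free point $Q<Q_0$
the constant subtracted in forming $v_Q$ is displaced by $\eps\lambda_Q$, with
$\lambda_Q\in K$. Put $\xi=\sum\lambda_Q\xi_Q$. The coordinates at $Q_0$ formed
with these displaced constants are $u-\eps\xi(u)$ and $v-\eps\xi(v)$. By Lemma
\ref{lem:puiseux}, the deformed branch is given by
\[
v-\eps\xi(v)=s+t^m,\qquad u-\eps\xi(u)=\Psi\in L\otimes A .
\]
Its equation is constant, so $u=\varphi(v)$ holds in $A((t))$, as in the proof
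of Lemma \ref{lem:translation}. As $\eps\fm_A=0$, this gives
$\Psi=\varphi(t^m+s)-\eps N(\xi)$. By \eqref{eq:eta}, we get
$\eta-N(\xi)\in L$. This contradicts Proposition \ref{prop:independent}.
\end{proof}

\section{The Normalization of the Weak Equisingularity Stratum}\label{sec:6}

We return to curves with any number of branches. We first prove Theorem
\ref{thm:C} for $p\geq5$, and then give the two examples that complete it.

\begin{proof}[Proof of Theorem \ref{thm:C} for $p\geq5$]
We begin with (3). Let $f$ be general. If the branch $f_i$, taken by itself,
has no persistent point, then $Z_{f_i}$ is a reduced point by Theorem
\ref{thm:B}. Otherwise let $Q_i$ be its persistent point. By Corollary
\ref{cor:generalbranch}, an element of $Z_{f_i}(A)$ fixes all points before
$Q_i$, and it is trivial unless it moves $Q_i$.

An element of $Z_f(A)$ restricts to an element of each $Z_{f_i}(A)$. Indeed,
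the series $f_j$ with $j\neq i$ become units in $A((t_i))$, so $f_i$ vanishes
on the $i$-th deformed branch. Suppose that this restriction is non-trivial,
and let $f_j$ pass through $Q_i$. The section through $Q_i$ is moved, so $f_j$
is deformed non-trivially too. Both $Q_i$ and $Q_j$ are then the first moved
point on $f_j$, whence $Q_i=Q_j$. Call this point $Q$. It is tame for $f$, and
the deformation of the branches through it is a non-trivial element of
$Z_Q(A)$. So $Q$ is mobile. Since $f$ is general, $Q$ is persistent for $f$.

No branch contains two persistent points of $f$, so the deformations at
different ones are independent. We conclude that $Z_f=\prod_QZ_Q=G$, by Lemma
\ref{lem:persistent}. With Theorem \ref{thm:CGL}, this proves (3). By Lemma
\ref{lem:general}, it also gives $d(f)=\prod_Qq_Q$ for every curve of the type.

Now let $f$ be arbitrary. An $A$-point of $\Spec\Bt$ consists of a point of the
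semiuniversal base, with equation $F$, and a deformation of the cluster through
which $F$ passes. Let $Q$ be persistent. Form coordinates $(u,v)$ at $\sigma_Q$
by the usual blow-up formulas, and let $\Phi_a$ be the roots of the transform
of $F$. If $s^{q_Q}=0$, the series $\Phi_a(v+s)$ are admissible, by Lemma
\ref{lem:persistent}. They parametrize the same curve $F$, along the section
$v=s$. The points before $Q$ and the branches not through $Q$ are unchanged.

This defines an action of $\alpha_{q_Q}$ on $\Spec\Bt$ over $\Spec B$. It adds
$s$ to the coordinate of $\sigma_Q$ on the exceptional curve. The actions for
different $Q$ concern disjoint sets of branches, so they commute. They define a
free action of $G$.

The quotient of an affine scheme by a free action of a finite group scheme
exists, and the quotient map is a torsor, in particular finite and flat
\cite[Exp.~V, Th.~4.1]{SGA3}. So $\Bt$ is free of rank $\prod q_Q$ over
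$\Bt^G$. The ring $\Bt^G$ contains $B$ and is finite over it. It is regular,
because regularity descends along flat local maps \cite[Thm.~23.7]{Ma}.
Comparing degrees gives $\Quot\Bt^G=\Quot B$. Thus $\Bt^G$ is the normalization
of $B$, which proves (1).

If $B$ is normal, then $B=\Bt^G$ is regular and $Z_f$ has length $\prod q_Q$.
Conversely, if $Z_f$ has this length, then the $B$-module $\Bt$ is generated by
as many elements as its rank. So it is free, and $B$ is regular. This proves
(2).
\end{proof}

In the examples we use a deformation with smooth base that is equimultiple and
induces all first order equimultiple deformations. Such a deformation serves as
well as a versal one. Adding the monomials of positive degree below the
multiplicity makes it versal, and their coefficients vanish in $\Bt$. All
polynomials below have degree bounded by a large integer.

\begin{example}\label{ex:2}
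Let $p=2$ and $f=y^2+x^9$. Take the family $y^2+H(x)y+C(x)$, where $x\mid H$
and $C=\sum_{i\geq2}C_ix^i$ deforms $x^9$. A deformation of the cluster is
given by $g=a_1x+\dots+a_4x^4$. Substituting $y\mapsto y+g$, we see that the
curve passes through it if and only if
\[
H=x^5(b_0+b_1x+b_2x^2+\cdots),\qquad C\equiv g^2+Hg\pmod{x^9}.
\]
The congruence means that $C_3=C_5=0$ and
\begin{gather*}
C_2=a_1^2,\qquad C_4=a_2^2,\qquad C_6=a_3^2+b_0a_1,\qquad
C_7=b_0a_2+b_1a_1,\\
C_8=a_4^2+b_0a_3+b_1a_2+b_2a_1 .
\end{gather*}
So $\Spec B$ lies in the hypersurface
\[
C_7^2=b_0^2\,C_4+b_1^2\,C_2
\]
of the smooth space with coordinates $b_i,C_2,C_4,C_6,C_7,C_8,\dots$, and it
has the same dimension. The singular locus of this hypersurface is
$b_0=b_1=C_7=0$, which has codimension two in it. So the hypersurface is
normal, hence integral, and it equals $\Spec B$. Thus $\Swes$ is normal and
singular.
\end{example}

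\begin{example}\label{ex:3}
Let $p=3$, and consider the branch $x=t^9+t^{16}$, $y=t^{12}+t^{19}$, with
characteristic exponents $(9;12,19)$. In the chart $x=u$, $y=uv$ its strict
transform is $(u-v^3)^3-v^{16}$. By Weierstra\ss\ preparation, equimultiple
deformations of the branch correspond to deformations of the strict transform.
So we may use the family
\[
F=u^3+C_2(v)u^2+C_1(v)u+C_0(v).
\]

\emph{The ring $\Bt$.} A deformation of the cluster is given by parameters
$\tau,c,a_1,a_2$, with central values $0,1,0,0$. Put
\[
U=v-\tau,\qquad \Pi=U^3=v^3-\tau^3,\qquad g=c+a_1U,\qquad
z=u-\Pi\,(g+a_2U^2).
\]
The multiplicities of the strict transform are $3,3,3,3,3,1,1,1$. So $F$ passes
through the cluster if and only if, as a polynomial in $z$, its coefficients of
$z^2,z,1$ are divisible by $U^6,U^{11},U^{16}$ respectively. Expanding, we find
that this is equivalent to
\[
C_2=\Pi^2H_2,\qquad C_1=\Pi^3H_1,\qquad C_0=\Pi^3(-c^3+\Pi H_0),
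\]
with polynomials $H_i(v)$ such that
\begin{equation}\label{eq:ex}
H_1\equiv H_2g\pmod{U^2},\qquad
H_2g^2+H_1g+H_0+a_1^3+a_2^3U^3\equiv0\pmod{U^4}.
\end{equation}
Here $g+a_2U^2$ has been replaced by $g$ in the second congruence, which the
first one allows. Modulo $\Pi$, conditions \eqref{eq:ex} say that
\begin{equation}\label{eq:exmod}
H_1\equiv H_2g+bU^2,\qquad H_0\equiv-a_1^3+H_2g^2-cbU^2,
\end{equation}
for a new parameter $b$ with central value $0$.

Let $B_1$ be the power series ring in $\tau,c-1,a_1,b$, the coefficients of
$H_2$, and the coefficients of the quotients of $H_1$ and $H_0$ on division by
$\Pi$, each centred at its value for $f$. Coefficients are taken with respect
to $v$. The remaining condition in \eqref{eq:ex}, the coefficient of $U^3$,
expresses $a_2^3$ as an element of $B_1$. So $\Bt$ is obtained from $B_1$ by
adjoining a cube root, and $B\subset B_1\subset\Bt$.

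\emph{The normalization of $B$.} Put $h_0=H_2(\tau)$ and $h_1=H_2'(\tau)$, and
consider the derivation
\[
\theta=h_0(\partial_\tau+a_1\partial_c)-b\,\partial_{a_1}+bh_1\,\partial_b
\]
of $B_1$. Extend it by $\theta(v)=0$. Then $\theta(U)=-h_0$ and
$\theta(g)=-bU$, and $H_2\equiv h_0+h_1U\pmod{U^2}$. Modulo $U^3$, the images
under $\theta$ of the two right sides of \eqref{eq:exmod} are
\begin{gather*}
-bUH_2+bh_1U^2-2bh_0U\equiv0,\\
bUH_2g-(h_0a_1b+cbh_1)U^2+2cbh_0U\equiv0 .
\end{gather*}
So $\theta$ kills the coefficients of all $H_i$. It also kills $\tau^3$ and
$c^3$, and therefore it kills $B$.

The polynomial $C_2$ has coefficients in $B$, and $\tau$ is a root of it of
multiplicity exactly $6$. As $\tau$ is purely inseparable over $\Quot B$, it
follows that $\tau^3\in\Quot B$. By division, $\Quot B$ contains the
coefficients of all $H_i$. Once $\tau$ is adjoined, the first congruence in
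\eqref{eq:exmod} yields $c,a_1,b$, because $h_0\neq0$. Hence
$[\Quot B_1:\Quot B]=3$, and the normalization of $B$ is the kernel
$B_1^\theta$ of $\theta$.

Suppose that $B_1^\theta$ is regular. Then $B_1$ is free of rank $3$ over it.
The closed fibre is a complete intersection of length $3$, so it is
$K[w]/\langle w^3\rangle$. Thus $B_1$ has a basis $1,w,w^2$ over $B_1^\theta$,
with $w^3\in B_1^\theta$, and $\theta=\theta(w)\,\partial/\partial w$. So
$\theta(w)$ divides both $\theta(\tau)=h_0$ and $\theta(a_1)=-b$. These two
elements are part of a regular system of parameters, so $\theta(w)$ is a unit.
But $\theta(B_1)\subset\langle h_0,b\rangle$, a contradiction. Hence the
normalization of $\Swes$ is singular.

In this example $d(f)=9$, while the persistent point has $q_Q=3$. So the degree
formula of Theorem \ref{thm:C} fails for $p=3$ as well.
\end{example}

\end{document}
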